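\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Eigenvalue Rigidity\\ of the Jacobi Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the optimal global rigidity theorem of Dai and Lu for the modified Jacobi unitary ensemble. A monotone coupling reduces every admissible weight to the semicircle weight. For that weight, Cauchy's determinant and polynomial approximation give a single Gaussian estimate for exponential moments, uniform up to the hard edges. The theorem then follows from a union bound and a second moment argument. Neither Riemann--Hilbert analysis nor the theory of multiplicative chaos is used.
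\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

Given a positive integrable weight $w$ on $(-1,1)$, the unitary ensemble with weight $w$ is the random vector $\lambda_1<\dots<\lambda_N$ with density
\begin{equation}\label{density}
\frac1{Z_N}\prod_{i<j}(\lambda_j-\lambda_i)^2\prod_{j=1}^N w(\lambda_j).
\end{equation}
The modified Jacobi unitary ensemble (JUE) has the weight
\begin{equation}\label{weight}
w(\lambda)=(1-\lambda)^\alpha(1+\lambda)^\beta e^{t(\lambda)},\qquad \alpha,\beta>-1,
\end{equation}
where $t$ is a real function. For $t=0$ this is the classical JUE, which appears in multivariate statistics and in quantum transport; see \cite{Forrester}. As $N\to\infty$, the eigenvalues fill $[-1,1]$ according to the arcsine law. The classical location of $\lambda_j$ is the corresponding quantile
\[
\kappa_j=-\cos\tau_j,\qquad \tau_j=\frac{(j-1/2)\pi}{N}.
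\]

The global rigidity problem asks for the size of the largest deviation of an eigenvalue from its classical location. The sharp leading order was found by Arguin, Belius and Bourgade \cite{ABB} for the circular unitary ensemble, and by Chhaibi, Madaule and Najnudel \cite{CMN} for circular $\beta$-ensembles. On the real line it was obtained by Claeys, Fahs, Lambert and Webb \cite{CFLW} for one-cut unitary ensembles with soft edges; see \cite{BLZ} for Wigner matrices and $\beta$-ensembles. Claeys, Glesner, Minakov and Yang \cite{CGMY} proved an upper bound for the eigenangles of Haar orthogonal matrices, which correspond to $\alpha,\beta=\pm\frac12$ and $t=0$.

For the weight \eqref{weight} with analytic $t$, the problem was solved by Dai and Lu \cite{DL}. Their proof uses the Fisher--Hartwig asymptotics of \cite{CG} and two further steepest descent analyses, one for merging jumps and one for a jump near a hard edge. These feed into the multiplicative chaos criterion of \cite{CFLW}, and an iteration then carries the bound from the bulk to the edges. Lu and Yue \cite{LY} have since treated the Laguerre ensemble by the same method. Our purpose is to prove the theorem of Dai and Lu by elementary means.

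We work with the angles $\theta_j\in(0,\pi)$ defined by $\lambda_j=-\cos\theta_j$, and with the normalized counting function
\begin{equation}\label{hN}
h_N(x)=\sqrt2\,\bigl(\pi\,\#\{j:\theta_j\le x\}-Nx\bigr),\qquad x\in[0,\pi].
\end{equation}
This is the counting function of \cite{DL}, evaluated at $-\cos x$.

\subsection{Main Results}

In both theorems, the eigenvalues have the law \eqref{density}--\eqref{weight}, with $\alpha,\beta>-1$ and $t\in C^1[-1,1]$ fixed.

\begin{theorem}\label{thm:h}
For every $\varepsilon>0$ and either choice of sign,
\[
\lim_{N\to\infty}\PP\Bigl((1-\varepsilon)\sqrt2\log N\le\sup_{x\in[0,\pi]}\{\pm h_N(x)\}\le(1+\varepsilon)\sqrt2\log N\Bigr)=1.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$,
\[
\lim_{N\to\infty}\PP\Biggl((1-\varepsilon)\frac{\log N}N\le\max_{1\le j\le N}\frac{|\lambda_j-\kappa_j|}{\sqrt{1-\kappa_j^2}}\le(1+\varepsilon)\frac{\log N}N\Biggr)=1.
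\]
\end{theorem}

\begin{remark}
For analytic $t$, these are the two theorems of \cite{DL}. Besides relaxing analyticity, our proof shows that $\varepsilon\log N$ can be replaced by $O((\log\log N)^2)$ in the upper bound of Theorem~\ref{thm:main}. It does not give the convergence of $e^{\gamma h_N}/\E e^{\gamma h_N}$ to multiplicative chaos, which is an intermediate result of \cite{DL}.
\end{remark}

The proof rests on two observations. First, both theorems concern monotone events and are insensitive to bounded errors in $h_N$. We show that changing $\alpha,\beta,t$ moves $h_N$ by a bounded amount in the stochastic order, so one convenient weight suffices. Second, for the weight $\sqrt{1-\lambda^2}$, the exponential moment of $\sum_jf(\theta_j)$ is exactly Gaussian when $e^{-f}$ is a cosine polynomial of degree at most $N$. Approximating by such functions gives Proposition~\ref{prop:hankel}, which is the only asymptotic formula we need.

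\begin{remark}
Several ingredients are borrowed. The exact formula in Lemma~\ref{lem:exact} is classical; it is a form of the Cauchy--Littlewood identity for symplectic characters (see \cite{CFS} for general ratio formulas). Approximation by reciprocals of polynomials goes back to Bernstein and Szeg\H{o}; compare Johansson's treatment of the compact groups \cite{Johansson}. Lemma~\ref{lem:stable} uses the standard comparison of Christoffel functions \cite{Nevai}. For $\alpha,\beta=\pm\frac12$ and $t=0$, Proposition~\ref{prop:moment} was obtained in \cite{CGMY} from Riemann--Hilbert asymptotics.

The truncation in our second moment argument is Berestycki's \cite{Berestycki}. It was adapted to random matrices in \cite{LOS,CFLW}, and it is known from \cite{LOS,Lambert} that a mesoscopic smoothing suffices for the lower bound. The log-supermodularity of one-dimensional log-gases is used in \cite{BKM}, and a different domination result for Jacobi ensembles appears in \cite{Tripathi}. We do not know an earlier source for the shifted comparison in Lemma~\ref{lem:compare}.
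\end{remark}

\paragraph{Organization of the paper}
Section~\ref{sec:compare} contains the reduction to the semicircle weight. Section~\ref{sec:hankel} estimates the Hankel determinants for that weight. In Section~\ref{sec:rigidity} we bound $h_N$ from above and below and prove the two theorems. Throughout, $C$ denotes a constant independent of $N$ that may change from line to line.

\section{Comparison of the Weights}\label{sec:compare}

Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. We use two classical facts.
\begin{itemize}
\item \emph{The Holley--Preston inequality} \cite{Preston,KR}. Let $p,q$ be probability densities on $(-1,1)^n$ such that
\begin{equation}\label{holley}
p(\xi)q(\zeta)\le p(\xi\wedge\zeta)\,q(\xi\vee\zeta)\qquad\text{for all }\xi,\zeta .
\end{equation}
Then $\int\Phi p\le\int\Phi q$ for all bounded, measurable, coordinatewise nondecreasing $\Phi$.
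\item \emph{Strassen's theorem} \cite{Strassen}. If random vectors $\xi,\zeta$ satisfy $\E\Phi(\xi)\le\E\Phi(\zeta)$ for all such $\Phi$, then they can be coupled so that $\xi_j\le\zeta_j$ for all $j$.
\end{itemize}

\begin{lemma}\label{lem:compare}
Let $\lambda$ and $\lambda'$ be ensembles of $N$ points with weights $w$ and $v$, and let $1\le k<N$. Suppose that
\begin{equation}\label{monotone}
\frac{v(s)\,(1+s)^{2k}}{w(s)\,(1-s)^{2k}}\quad\text{is nondecreasing on }(-1,1).
\end{equation}
Then there is a coupling in which $\lambda_j\le\lambda'_{j+k}$ for all $1\le j\le N-k$.
\end{lemma}

\begin{proof}
Condition on the $k$ largest points $b_1,\dots,b_k$ of $\lambda$ and on the $k$ smallest points $a_1,\dots,a_k$ of $\lambda'$. The remaining points of the two ensembles have densities on $(-1,1)^{N-k}$ given by
\[
p(\xi)\propto V(\xi)\prod_jw_b(\xi_j),\qquad q(\zeta)\propto V(\zeta)\prod_jv_a(\zeta_j),\qquad V(\xi)=\prod_{i<j}(\xi_j-\xi_i)_+^2,
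\]
where
\[
w_b(s)=w(s)(1-s)^{2k}\prod_{i=1}^k\Bigl(\frac{b_i-s}{1-s}\Bigr)_+^2,\qquad
v_a(s)=v(s)(1+s)^{2k}\prod_{i=1}^k\Bigl(\frac{s-a_i}{1+s}\Bigr)_+^2 .
\]
We check \eqref{holley} factor by factor. The product in $w_b$ is nonincreasing in $s$, and the product in $v_a$ is nondecreasing. Together with \eqref{monotone}, this gives
\[
w_b(\xi_j)v_a(\zeta_j)\le w_b(\xi_j\wedge\zeta_j)\,v_a(\xi_j\vee\zeta_j).
\]
Next, $V(\xi)V(\zeta)\le V(\xi\wedge\zeta)V(\xi\vee\zeta)$. Indeed, we may assume that both vectors are strictly increasing. The factor indexed by $i<j$ is the same on both sides unless the intervals $[\xi_i,\xi_j]$ and $[\zeta_i,\zeta_j]$ are nested. If, say, $\xi_i\le\zeta_i<\zeta_j\le\xi_j$, then
\[
(\zeta_j-\xi_i)(\xi_j-\zeta_i)-(\xi_j-\xi_i)(\zeta_j-\zeta_i)=(\zeta_i-\xi_i)(\xi_j-\zeta_j)\ge0 .
\]
Thus \eqref{holley} holds for every $a$ and $b$. Averaging the Holley--Preston inequality over $a$ and $b$ gives $\E\Phi(\lambda_1,\dots,\lambda_{N-k})\le\E\Phi(\lambda'_{k+1},\dots,\lambda'_N)$, and Strassen's theorem provides the coupling.
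\end{proof}

Let $w_0(\lambda)=\sqrt{1-\lambda^2}$. We write $\PP_0$ and $\E_0$ for probability and expectation in the ensemble with this weight.

\begin{proposition}\label{prop:couple}
Let $h_N$ and $h_N^0$ be the counting functions for the weights \eqref{weight} and $w_0$. There is a constant $C$ such that, for all $N$, one coupling satisfies $h_N\ge h_N^0-C$ on $[0,\pi]$, and another satisfies $h_N\le h_N^0+C$ on $[0,\pi]$.
\end{proposition}

\begin{proof}
The function $(1-s^2)(\log (w/w_0))'(s)$ is bounded on $(-1,1)$. Choose an integer $k\ge1$ such that its absolute value is at most $4k$. Since $(1-s^2)\frac{d}{ds}\log\frac{1+s}{1-s}=2$, condition \eqref{monotone} holds for both pairs $(w,w_0)$ and $(w_0,w)$. The inequalities $\lambda_j\le\lambda'_{j+k}$ imply $\#\{j:\lambda_j\le s\}\ge\#\{j:\lambda_j'\le s\}-k$ for all $s$, and this bound is trivial when $N\le k$. So we may take $C=\sqrt2\pi k$.
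\end{proof}

\section{Asymptotics of Hankel Determinants}\label{sec:hankel}

In this section, test functions are real, even and $2\pi$-periodic, and $\|\cdot\|_1$ is the $L^1$ norm over a period. Put
\[
\hat f_k=\frac1\pi\int_0^\pi f(\theta)\cos k\theta\,d\theta,\qquad
\Lambda(f)=\log\E_0\exp\Bigl(\sum_{j=1}^Nf(\theta_j)-N\hat f_0\Bigr).
\]
By Heine's identity, $\E_0e^{\sum_j f(\theta_j)}$ is a ratio of Hankel determinants. For $f,g\in C^2$, define
\[
\mu(f)=-\sum_{k\ge1}\hat f_{2k}=\frac{\hat f_0}2-\frac{f(0)+f(\pi)}4,\qquad
\sigma^2(f;g)=\sum_{k\ge1}k\hat f_k\hat g_k,\qquad\sigma^2(f)=\sigma^2(f;f).
\]
Let $\Delta(c)=\prod_{i<l}(c_l-c_i)$ and $c_j=\cos\theta_j$. Since $\sin k\theta/\sin\theta$ is a polynomial in $\cos\theta$ with leading term $(2\cos\theta)^{k-1}$,
\begin{equation}\label{slater}
\det[\sin k\theta_j]_{k,j=1}^N=2^{N(N-1)/2}\Delta(c)\prod_j\sin\theta_j .
\end{equation}
Hence, under $\PP_0$, the unordered angles have density $\frac{(2/\pi)^N}{N!}\det[\sin k\theta_j]^2$ on $[0,\pi]^N$. The normalization follows from Andr\'eief's identity,
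\[
\frac1{N!}\int\det[f_i(\theta_j)]\det[g_k(\theta_j)]\,d\theta_1\cdots d\theta_N=\det\Bigl[\int f_ig_k\,d\theta\Bigr].
\]

\subsection{An Exact Formula}

\begin{lemma}\label{lem:exact}
If $e^{-f}$ is a cosine polynomial of degree at most $N$, then $\Lambda(f)=\mu(f)+\frac12\sigma^2(f)$.
\end{lemma}

\begin{proof}
For complex $|a|<1$, let $q_a(\theta)=1-2a\cos\theta+a^2=(1-ae^{i\theta})(1-ae^{-i\theta})$. Take distinct nonzero $a_1,\dots,a_N$ in the unit disc, and put $u_i=(a_i+a_i^{-1})/2$. Cauchy's formula $\det[(u_i-c_j)^{-1}]=\prod_{i<l}(u_l-u_i)(c_i-c_l)/\prod_{i,j}(u_i-c_j)$ and \eqref{slater} give
\[
\det\Bigl[\frac{\sin\theta_j}{q_{a_i}(\theta_j)}\Bigr]=\det[\sin k\theta_j]\;\frac{\Delta(a)\prod_{i<l}(1-a_ia_l)}{\prod_{i,j}q_{a_i}(\theta_j)} .
\]
Multiply by $\frac{(2/\pi)^N}{N!}\det[\sin k\theta_j]$ and integrate. Because $\sin\theta/q_a(\theta)=\sum_{k\ge1}a^{k-1}\sin k\theta$, Andr\'eief's identity turns the left side into $\det[a_i^{k-1}]=\Delta(a)$. Therefore
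\begin{equation}\label{cauchy}
\E_0\prod_{i,j}\frac1{q_{a_i}(\theta_j)}=\prod_{i<l}\frac1{1-a_ia_l}.
\end{equation}
By continuity, this holds for all $a_1,\dots,a_N$ in the open unit disc.

Now $e^{-f}$ is a real polynomial in $\cos\theta$ with no zeros in $[-1,1]$. Write each zero as $(a+a^{-1})/2$ with $|a|<1$, and add values $a=0$ if the degree is less than $N$. Then $e^{-f}=A\prod_{i=1}^Nq_{a_i}$, where the $a_i$ are invariant under conjugation and $A>0$. Expanding the logarithm gives $\hat f_0=-\log A$ and $k\hat f_k=s_k:=\sum_ia_i^k$ for $k\ge1$. By \eqref{cauchy},
\[
\Lambda(f)=-\sum_{i<l}\log(1-a_ia_l)=\sum_{k\ge1}\frac{s_k^2-s_{2k}}{2k}=\frac12\sigma^2(f)+\mu(f).\qedhere
\]
\end{proof}

\subsection{Uniform Asymptotics}

\begin{lemma}\label{lem:stable}
If $f,g$ are measurable and $|f|,|g|\le B$, then $|\Lambda(f)-\Lambda(g)|\le e^{2B}N\|f-g\|_1$.
\end{lemma}

\begin{proof}
Let $u=g+s(f-g)$ with $0\le s\le1$. Then $\frac{d}{ds}\Lambda(u)=\int_0^\pi(f-g)(\rho_u-N/\pi)\,d\theta$, where $\rho_u$ is the one-point density of $\PP_0$ tilted by $e^{\sum_ju(\theta_j)}$. The tilted law is again a unitary ensemble. So $\rho_u=e^u\sum_{k=1}^Np_k^2$, where $(p_k)$ is an orthonormal basis of $\mathcal V=\operatorname{span}\{\sin\theta,\dots,\sin N\theta\}$ in $L^2([0,\pi],e^ud\theta)$; see \cite[Chapter 5]{Forrester}. By the Cauchy--Schwarz inequality,
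\[
\rho_u(\theta)=e^{u(\theta)}\max_{0\ne p\in\mathcal V}\frac{p(\theta)^2}{\int_0^\pi p^2e^u}\le e^{2B}\max_{0\ne p\in\mathcal V}\frac{p(\theta)^2}{\int_0^\pi p^2}=e^{2B}\,\frac2\pi\sum_{k=1}^N\sin^2k\theta\le e^{2B}N.
\]
Integrating over $s$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:hankel}
Let $1\le M\le N$, and let $f\in C^2$ satisfy
\begin{equation}\label{class}
\|f\|_\infty+\|f'\|_1\le B,\qquad\|f''\|_1\le BM .
\end{equation}
Then $\Lambda(f)=\mu(f)+\frac12\sigma^2(f)+O(M/N)$, with an implied constant depending only on $B$.
\end{proposition}

\begin{proof}
Let $J(u)\propto(\sin\frac{nu}2/\sin\frac u2)^4$, with $n=\lfloor N/2\rfloor+1$, be the Jackson kernel normalized by $\int_{-\pi}^\pi J=1$. It is a cosine polynomial of degree at most $N$. Moreover $0\le J(u)\le Cn^{-3}\min(n^4,u^{-4})$ on $[-\pi,\pi]$, so $\int_{-\pi}^\pi u^2J(u)\,du\le CN^{-2}$. Define $g$ by
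\[
e^{-g}=e^{-f}*J .
\]
Then $|g|\le B$, and Lemma~\ref{lem:exact} applies to $g$.

Since $f'(0)=0$, we have $\|f'\|_\infty\le\|f''\|_1$ and hence $\|(f')^2\|_1\le B^2M$. Thus the bounds \eqref{class} persist, with a larger $B$, under composition with a fixed smooth function. They also persist under convolution with $J$. So $e^{-f}$ and $g$ satisfy \eqref{class} with $C$ in place of $B$. By Taylor's formula and the evenness of $J$,
\begin{equation}\label{jackson}
\|f-g\|_1\le C\|e^{-f}-e^{-g}\|_1\le C\|(e^{-f})''\|_1\int_{-\pi}^\pi u^2J(u)\,du\le\frac{CM}{N^2}.
\end{equation}
Lemma~\ref{lem:stable} now gives $|\Lambda(f)-\Lambda(g)|\le CM/N$.

From \eqref{jackson} and integration by parts, $|\hat f_k-\hat g_k|\le CM/\max(k,N)^2$ and $k|\hat f_k+\hat g_k|\le C$. Therefore
\[
|\mu(f)-\mu(g)|+|\sigma^2(f)-\sigma^2(g)|\le C\sum_{k\ge1}|\hat f_k-\hat g_k|\le\frac{CM}N .
\]
Since $\Lambda(g)=\mu(g)+\frac12\sigma^2(g)$, the proposition follows.
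\end{proof}

\section{Eigenvalue Rigidity}\label{sec:rigidity}

\subsection{Exponential Moments of $h_N(x)$}

For $x\in[0,\pi]$, let $F_x$ be the $2\pi$-periodic extension of $\sqrt2\pi\one_{[-x,x]}$. It has mean $\sqrt2x$, so $h_N(x)$ is the centered linear statistic of $F_x$. Fix a smooth even probability density $\varphi$ supported in $[-1,1]$. For $0<\delta\le1$, put $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$ and $F_{x,\delta}=F_x*\varphi_\delta$. Uniformly in $x$ and $\delta$, the function $F_{x,\delta}$ satisfies \eqref{class} with $M=1/\delta$, and $\|F_{x,\delta}-F_x\|_1\le C\delta$.

For $k\ge1$, the $k$-th Fourier coefficient of $F_x$ is $\sqrt2\sin(kx)/k$. Setting
\[
\ell(s)=\sum_{k\ge1}\frac{\cos ks}k=-\log\Bigl|2\sin\frac s2\Bigr|,\qquad\psi=\varphi_\delta*\varphi_{\delta'},
\]
we obtain
\begin{equation}\label{cov}
\sigma^2(F_{x,\delta};F_{y,\delta'})=(\ell*\psi)(x-y)-(\ell*\psi)(x+y).
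\end{equation}
Let $\rho=\max(\delta,\delta')$ and $d(s)=|\sin\frac s2|$. Then, uniformly in $s,\delta,\delta'$,
\begin{equation}\label{logest}
(\ell*\psi)(s)=-\log\max(d(s),\rho)+O(1).
\end{equation}
To see this, note that $\psi\le C/\rho$, and that $|u|\le2\rho$ and $|d(s-u)-d(s)|\le\rho$ on the support of $\psi$. If $d(s)\ge2\rho$, then $d(s-u)/d(s)\in[\frac12,\frac32]$ there, which gives \eqref{logest}. Otherwise,
\[
0\le\int\psi(u)\log\frac{3\rho}{d(s-u)}\,du\le\frac C\rho\int_{-\pi}^\pi\log_+\frac{3\pi\rho}{|v|}\,dv\le C .
\]

\begin{proposition}\label{prop:moment}
For the weight \eqref{weight} and fixed $\gamma\in\mathbb R$, uniformly in $x\in[0,\pi]$,
\[
\log\E e^{\gamma h_N(x)}=\frac{\gamma^2}2\log\max(N\sin x,1)+O(1).
\]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:couple}, Lemma~\ref{lem:stable} and Proposition~\ref{prop:hankel} with $M=N$ give, in turn,
\[
\log\E e^{\gamma h_N(x)}=\Lambda(\gamma F_x)+O(1)=\Lambda(\gamma F_{x,1/N})+O(1)=\frac{\gamma^2}2\sigma^2(F_{x,1/N})+O(1).
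\]
Now apply \eqref{cov} and \eqref{logest} with $y=x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:h}: The Maximum of $h_N(x)$}

Put
\[
D_j=N(\theta_j-\tau_j),\qquad\nu_j=N\sin\tau_j,
\]
and note that $\min(j,N+1-j)\le\nu_j\le N$. The function $h_N$ vanishes at $0$ and $\pi$ and decreases between its jumps. At $\theta_j$ it jumps from $\sqrt2(-\frac\pi2-D_j)$ to $\sqrt2(\frac\pi2-D_j)$. Hence
\begin{equation}\label{hD}
\sup_{[0,\pi]}\{\pm h_N\}=\sqrt2\Bigl(\frac\pi2+\max_j\{\mp D_j\}\Bigr).
\end{equation}
We state the upper bound in a form that improves near the edges.

\begin{proposition}\label{prop:upper}
With probability tending to one, $|D_j|\le\log\nu_j+\log\log N$ for all $j$.
\end{proposition}

\begin{proof}
Let $R=\log\log N$ and $u=\log\nu_j+R$. If $D_j<-u$, then $x=\tau_j-u/N$ lies in $(0,\pi)$ and $h_N(x)\ge\sqrt2u$. If $D_j>u$, then $x=\tau_j+u/N$ lies in $(0,\pi)$ and $h_N(x)\le-\sqrt2u$. In both cases $\max(N\sin x,1)\le\nu_j+u$. By Markov's inequality and Proposition~\ref{prop:moment} with $\gamma=\pm\sqrt2$,
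\[
\PP(|D_j|>u)\le C(\nu_j+u)e^{-2u}\le\frac{C(1+R)}{\nu_j(\log N)^2}.
\]
Since $\sum_j\nu_j^{-1}\le C\log N$, the sum of these probabilities tends to zero.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $a<\sqrt2$, we have $\PP(\sup_{[0,\pi]}h_N\ge a\log N)\to1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:couple}, it is enough to prove the statement under $\PP_0$. Choose $0<\eta<\gamma<\sqrt2$ such that
\[
\gamma-\eta>a,\qquad p:=\frac{\gamma^2}2+\gamma\eta<1 .
\]

\smallskip\noindent\textbf{Step 1: The smoothed field.}
Let $m=\lfloor\sqrt{\log N}\rfloor$ and $L=\lfloor\log N\rfloor-m$. For $x\in[1,2]$ and integers $m\le n\le L$, define
\[
X_n(x)=\sum_jF_{x,e^{-n}}(\theta_j)-\sqrt2Nx-\mu(F_{x,e^{-n}}),\qquad Y_n(x)=X_n(x)-X_m(x).
\]
Since $X_n(x)=\int h_N(x+u)\varphi_{e^{-n}}(u)\,du+O(1)$, we have
\begin{equation}\label{average}
\sup_{[0,\pi]}h_N\ge X_L(x)-C .
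\end{equation}

For linear combinations $U,U'$ of the $X_n(x)$, write $\langle U,U'\rangle$ for the form $\sigma^2$ evaluated on their test functions. We apply Proposition~\ref{prop:hankel} with $M=e^L\le Ne^{-m}$. It gives
\begin{equation}\label{gauss}
\E_0e^U=(1+o(1))\,e^{\langle U,U\rangle/2},
\end{equation}
uniformly over combinations with a bounded number of terms and bounded coefficients. With $r=-\log|x-y|\in[0,\infty]$, formulas \eqref{cov} and \eqref{logest} give, uniformly,
\begin{equation}\label{covXY}
\begin{aligned}
\langle X_n(x),X_{n'}(y)\rangle&=\min(n,n',r)+O(1),\\
\langle Y_n(x),Y_{n'}(y)\rangle&=(\min(n,n',r)-m)_++O(1).
\end{aligned}
\end{equation}

Define $W(x)=\exp\bigl(\gamma Y_L(x)-\frac{\gamma^2}2\langle Y_L(x),Y_L(x)\rangle\bigr)$. By \eqref{gauss}, for $U$ as above,
\begin{align}
\log\E_0[W(x)e^U]&=\gamma\langle Y_L(x),U\rangle+\tfrac12\langle U,U\rangle+o(1),\label{one}\\
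\log\E_0[W(x)W(y)e^U]&=\gamma^2\langle Y_L(x),Y_L(y)\rangle+\gamma\langle Y_L(x)+Y_L(y),U\rangle+\tfrac12\langle U,U\rangle+o(1).\label{two}
\end{align}
Let $G(x)$ be the event that
\[
X_L(x)\ge(\gamma-\eta)L\qquad\text{and}\qquad Y_n(x)\le\gamma(n-m)+\eta n\quad\text{for all }m\le n\le L,
\]
and set
\[
Z=\int_1^2W(x)\one_{G(x)}\,dx .
\]
If $Z>0$, then some $G(x)$ occurs, and \eqref{average} gives $\sup h_N\ge a\log N$ for large $N$. By the Cauchy--Schwarz inequality, $\PP_0(Z>0)\ge(\E_0Z)^2/\E_0Z^2$. It therefore suffices to show that $\E_0Z\to1$ and $\limsup\E_0Z^2\le1$.

\smallskip\noindent\textbf{Step 2: The first moment.}
We use Markov's inequality and \eqref{one}, first with $U=\eta Y_n(x)$ and then with $U=-\eta X_L(x)$. By \eqref{covXY},
\begin{align*}
\E_0\bigl[W(x);\,Y_n(x)>\gamma(n-m)+\eta n\bigr]&\le Ce^{\eta^2(n-m)/2-\eta^2n}\le Ce^{-\eta^2n/2},\\
\E_0\bigl[W(x);\,X_L(x)<(\gamma-\eta)L\bigr]&\le Ce^{-\gamma\eta(L-m)+\eta^2L/2+\eta(\gamma-\eta)L}=Ce^{\gamma\eta m-\eta^2L/2}.
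\end{align*}
The sum of the first bound over $n\ge m$ tends to zero because $m\to\infty$. The second bound tends to zero because $m=o(L)$. Since $\E_0W(x)\to1$ uniformly, we get $\E_0Z\to1$.

\smallskip\noindent\textbf{Step 3: The second moment.}
We have $\E_0Z^2\le\iint_{[1,2]^2}K_N$, where $K_N(x,y)=\E_0[W(x)W(y)\one_{G(x)}]$. We claim that
\begin{equation}\label{dominate}
K_N(x,y)\le C|x-y|^{-p}\qquad\text{for all }x\ne y .
\end{equation}
If $r<m$, then \eqref{two} with $U=0$ and \eqref{covXY} give $K_N\le C$. If $r\ge m$, let $n=\min(\lfloor r\rfloor,L)$. The definition of $G(x)$ implies
\[
\one_{G(x)}\le\exp\bigl(\gamma^2(n-m)+\gamma\eta n-\gamma Y_n(x)\bigr).
\]
Apply \eqref{two} with $U=-\gamma Y_n(x)$. By \eqref{covXY}, each of the brackets $\langle Y_L(x),Y_L(y)\rangle$, $\langle Y_L(x),Y_n(x)\rangle$, $\langle Y_L(y),Y_n(x)\rangle$ and $\langle Y_n(x),Y_n(x)\rangle$ equals $n-m+O(1)$. Thus
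\[
K_N(x,y)\le C\exp\Bigl(\gamma\eta n+\gamma^2\bigl(1+1-2+\tfrac12\bigr)(n-m)\Bigr)\le Ce^{pn}\le Ce^{pr},
\]
which proves \eqref{dominate}.

Now fix $x\ne y$. The bracket $\langle Y_L(x),Y_L(y)\rangle$ is a sum of four terms of the form \eqref{cov}, with signs $+,-,-,+$. Each of them tends to $\ell(x-y)-\ell(x+y)$, because $\ell$ is continuous at $x\pm y$ and $m\to\infty$. So the bracket tends to zero, and \eqref{two} with $U=0$ gives $\limsup K_N(x,y)\le1$. As $p<1$, the right side of \eqref{dominate} is integrable. The reverse Fatou lemma yields $\limsup\E_0Z^2\le1$.
\end{proof}

The upper bounds in Theorem~\ref{thm:h} follow from \eqref{hD} and Proposition~\ref{prop:upper}. The lower bound for $h_N$ is Proposition~\ref{prop:lower}. The reflection $\lambda\mapsto-\lambda$ preserves the class of weights \eqref{weight} and replaces $D_j$ by $-D_{N+1-j}$. By \eqref{hD}, the lower bound therefore holds for $-h_N$ as well. This proves Theorem~\ref{thm:h}.\qed

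\subsection{Proof of Theorem \ref{thm:main}: The Eigenvalue Rigidity}

Taylor's formula for the cosine gives $|\lambda_j-\kappa_j-(\theta_j-\tau_j)\sin\tau_j|\le\frac12(\theta_j-\tau_j)^2$. Multiply by $N/\sin\tau_j$. On the event of Proposition~\ref{prop:upper}, we obtain for every $j$
\[
\Biggl|\frac{N(\lambda_j-\kappa_j)}{\sqrt{1-\kappa_j^2}}-D_j\Biggr|\le\frac{D_j^2}{2\nu_j}\le\frac{(\log\nu_j)^2+(\log\log N)^2}{\nu_j}\le1+(\log\log N)^2,
\]
because $\nu_j\ge1$. Hence, with probability tending to one,
\[
N\max_{1\le j\le N}\frac{|\lambda_j-\kappa_j|}{\sqrt{1-\kappa_j^2}}=\max_{1\le j\le N}|D_j|+O\bigl((\log\log N)^2\bigr).
\]
By \eqref{hD} and Theorem~\ref{thm:h}, $\max_j|D_j|/\log N\to1$ in probability. This proves Theorem~\ref{thm:main}.\qed

\end{document}
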